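\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\newcommand{\cL}{\mathcal L}

\title{A short proof of the persistence of laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Berger's theorem on the $C^r$-persistence of normally expanded and normally hyperbolic laminations, in which the dynamics is an endomorphism and the lamination need not be compact. One graph transform treats the stable and unstable directions together, so no stable or unstable lamination is constructed. One linear inequality yields its contraction on sections and on jets of every order, as well as the shadowing property.
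\end{abstract}

{\footnotesize\tableofcontents}

\section*{Introduction}

Hirsch, Pugh and Shub \cite{HPS} proved that a compact lamination which is $r$-normally hyperbolic for a diffeomorphism survives $C^r$-small perturbations. Berger \cite{B} extended this to maps which may be non-injective and may have singularities, even along the leaves. For compact laminations his result reads as follows.

\begin{theo}[Berger]\label{compact}
Let $r\ge1$ and let $f$ be a $C^r$-endomorphism of a manifold which preserves a compact $C^r$-immersed lamination. Suppose that $f$ is $r$-normally expanding, or that it is $r$-normally hyperbolic with a bijective pullback. Then the immersed lamination is $C^r$-persistent.
\end{theo}

His main theorem \cite[Theorem 3.1]{B} also covers non-compact laminations, and shows that the perturbed lamination contains every orbit which follows the original one. We prove it in full as Theorem \ref{Main}. The same proof gives his theorem on normally contracted laminations \cite[Theorem 3.4]{B}.

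The proof in \cite{B} has three parts. The contracted case uses a graph transform and a tower of Grassmannian bundles. The expanded case uses another transform and an explicit computation on $r$-jets, because singularities obstruct the action on Grassmannians. The hyperbolic case is obtained by constructing stable and unstable laminations, perturbing them, and intersecting them. Berger and Bounemoura \cite{BB} later found a short proof for compact submanifolds and diffeomorphisms. It also intersects two invariant manifolds, and it passes to Grassmannians when $r>1$.

Here we work directly with sections $\sigma=\sigma^s+\sigma^u$ of the normal bundle. The transform of $\sigma$ is, up to a cut-off, the section $\tau$ such that the dynamics sends
\[
\text{the graph of }\sigma^s+\tau^u\quad\text{into}\quad\text{the graph of }\tau^s+\sigma^u .
\]
The height of a point above the first graph determines the height of its image above the second, through an almost linear hyperbolic map. This gives contraction in the uniform norm. Comparing leading terms gives contraction on $k$-jets for all $k\le r$, with no formula for higher derivatives. It follows that uniform convergence of iterates forces $C^r$-convergence (Proposition \ref{upgrade}). That statement supplies the a priori bounds, the smoothness, the transverse continuity of the derivatives and the closeness to the original lamination.

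Several ingredients have precedents. The tubular neighborhood and the cut-off are as in \cite{B}. Prescribing the stable coordinate at the source and the unstable one at the target is the idea of Chaperon's generating maps \cite{Cha}, developed on bundles by Chen \cite{Chen}. Solving for both components at once goes back to Moser \cite{Mo}; Hu and Zhu \cite{HZ} did so, in the $C^0$ category, for partially hyperbolic diffeomorphisms. Deducing estimates on jets from a pointwise estimate is in the spirit of the Lipschitz jets of \cite{HPS}. Proposition \ref{upgrade} takes the place of the fiber contraction theorem \cite{HP}. Its proof uses cluster values, as in the continuity argument of \cite{BB} and the relaxed limits of \cite{BP}. What is offered here is the combination, and the use of Proposition \ref{upgrade} to obtain the bounds as well as the convergence. No result of these papers is used.

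\section{Geometry of laminations}

\subsection{Definitions}
We fix an integer $r\ge1$ and a smooth manifold $M$ with a complete Riemannian metric. The space $End^r(M)$ of $C^r$-maps of $M$ to itself has the compact-open $C^r$-topology.

A \emph{$C^r$-lamination} $(L,\cL)$ of dimension $d$ is a locally compact, second countable metric space with an atlas of charts onto products $V\times T$, where $V\subset\mathbb R^d$ is open and $T$ is a metric space. The coordinate changes have locally the form
\[
(y,t)\mapsto(\phi(y,t),\psi(t)),
\]
with $\psi$ and $\partial_y^k\phi$ continuous for $0\le k\le r$. The components of the sets $V\times\{t\}$ are the \emph{plaques}, and they glue to form the \emph{leaves}.

A \emph{morphism} is a map between laminations of the same local form. It is an \emph{immersion} if $\partial_y\phi$ is injective. Two morphisms are \emph{equivalent} if they send each leaf into the same leaf. They are $C^r$-close if, in charts and on a given compact set, they have the same $\psi$ and their derivatives $\partial^k_y\phi$, $0\le k\le r$, are close.

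Derivatives and jets are always taken along the leaves. \emph{Leafwise} distances refer to a continuous Riemannian metric on the leaves. Over a compact set, two points of a plaque of small diameter are leafwise close, since that plaque lies in one plaque of a fixed finite family of charts.

\subsection{Sections and jets}
Products of a smooth bump function of $y$ and a continuous one of $t$ give $C^r$ partitions of unity. Hence a continuous subbundle of a $C^r$ vector bundle can be approximated by $C^r$ subbundles: approximate a field of projections onto it by a $C^r$ field of endomorphisms, and take the spectral subspace of the eigenvalues near $1$.

Let $N\to L$ be a $C^r$ vector bundle, and let $N$ and $T\cL$ carry continuous norms. We put $\|\sigma\|_0=\sup|\sigma|$ for a section $\sigma$. After choosing continuous norms on the jet bundles, we write $\|\sigma\|_k$ for the supremum of the norms of the jets $j^l\sigma(x)$, $l\le k$. If two $k$-jets at $x$ agree to order $k-1$, their difference is a homogeneous polynomial $P:T_x\cL\to N_x$ of degree $k$, independent of the charts. We put $|P|=\max_{\|y\|\le1}|P(y)|$.

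\subsection{Implicit functions}
We use the implicit function theorem in the following form. Let $\Psi_p$ be $C^r$-maps from an open subset of $\mathbb R^l\times\mathbb R^m$ to $\mathbb R^m$, depending $C^r$-continuously on a parameter $p$ in a metric space. Suppose that $\Psi_{p_0}(y_0,z_0)=0$ and that $\partial_z\Psi_{p_0}(y_0,z_0)$ is invertible. Then, for $(p,y)$ near $(p_0,y_0)$, the equation $\Psi_p(y,z)=0$ has a unique solution $z$ near $z_0$. It is a $C^r$ function of $y$, which depends $C^r$-continuously on $p$.

We apply this in charts, with the transverse coordinate among the parameters. Along a compact set finitely many charts suffice, and the local solutions agree by uniqueness.

\section{Persistence of laminations}

\subsection{Preserved laminations}
Let $i:L\to M$ be a $C^r$-immersion, let $f\in End^r(M)$ and let $D\subset L$ be open. A \emph{pullback} of $f$ is a $C^r$-morphism $f^*:D\to L$ such that $f\circ i=i\circ f^*$. When there is one with $D=L$, we say that $f$ \emph{preserves} the lamination. The immersed lamination is then \emph{$C^r$-persistent} if every $f'$ close to $f$ preserves it for some immersion $C^r$-close to $i$, with a pullback equivalent and $C^r$-close to $f^*$.

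\subsection{Normal hyperbolicity}
We regard $T\cL$ as a subbundle of $i^*TM$.

\begin{defi}\label{NH}
The map $f$ is \emph{$r$-normally hyperbolic} over $f^*$ if there are a continuous splitting $i^*TM=E^s\oplus T\cL\oplus E^u$ into bundles of constant rank, a continuous norm and $\lambda_0<1$ with the following properties. For $x\in D$ we have $Tf(E^s_x)\subset E^s_{f^*(x)}$, and all unit vectors $v_s\in E^s_x$, $v_c\in T_x\cL$, $v_u\in E^u_x$ satisfy
\[
\|Tf(v_s)\|<\lambda_0\min(1,\|Tf(v_c)\|^r),\qquad
\|p_uTf(v_u)\|>\lambda_0^{-1}\max(1,\|Tf(v_c)\|^r).
\]
Here $p_u$ is the projection onto $E^u$ given by the splitting, and the terms in $v_c$ are omitted if $d=0$. The map is \emph{normally expanding} if $E^s=0$, and \emph{normally contracting} if $E^u=0$.
\end{defi}

The bundle $E^u$ is not assumed to be invariant.

\subsection{Plaque-expansiveness}
An \emph{$\epsilon$-pseudo-orbit} is a sequence $(x_n)$ such that $f^*(x_n)$ and $x_{n+1}$ always lie in a common plaque of diameter less than $\epsilon$. For compact $L$, the pullback is \emph{plaque-expansive} if any two $\epsilon$-pseudo-orbits $(x_n)_{n\in\mathbb Z}$, $(x'_n)_{n\in\mathbb Z}$ which stay $\epsilon$-close have $x_0$ and $x_0'$ in a common plaque, as small as we wish when $\epsilon$ is small. It is \emph{forward plaque-expansive} if this holds for sequences indexed by $\mathbb N$.

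\section{Main theorem on differentiable persistence}

\subsection{Statement}

\begin{theo}\label{Main}
Let $(L,\cL)$ be a lamination $C^r$-immersed by $i$ into $M$, and let $f\in End^r(M)$ be $r$-normally hyperbolic over $f^*:D\to L$. Assume that $E^s=0$ or that $f^*$ is injective. Let $L'$ be an open set with compact closure in $D$.

Then, for every $f'$ in a neighborhood of $f$, there are a $C^r$-immersion $i(f'):L\to M$ and a $C^r$-morphism $f'^*:L'\to L$ with the following properties.
\begin{enumerate}
\item We have $f'\circ i(f')=i(f')\circ f'^*$ on $L'$.
\item The morphism $f'^*$ is equivalent to $f^*_{|L'}$, and $i(f')=i$ outside a compact set independent of $f'$. As $f'\to f$, we have $i(f')\to i$ and $f'^*\to f^*_{|L'}$ in the $C^r$-topology.
\item There are $\epsilon_0,c>0$, independent of $f'$, such that the following holds for $\epsilon\le\epsilon_0$. Let $(x_n)_{n\in\mathbb Z}$ be an $\epsilon$-pseudo-orbit in $L'$, and let $(y_n)_{n\in\mathbb Z}$ be an $f'$-orbit with $d(y_n,i(x_n))<\epsilon$ for all $n$. Then $y_0$ is the image by $i(f')$ of a point at leafwise distance at most $c\epsilon$ from $x_0$. The index set $\mathbb Z$ can be replaced by $\mathbb N$ if $E^s=0$, and by $-\mathbb N$ if $E^u=0$.
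\end{enumerate}
\end{theo}

\begin{rema}
Theorem 3.1 of \cite{B} is the case where $D=L$ and either $E^s=0$ or $f^*$ is bijective. Theorem 3.4 of \cite{B} is the case where $E^u=0$ and $f^*$ is injective and open. Theorem \ref{compact} follows by taking $L'=L$.
\end{rema}

\subsection{Plaque-expansiveness implies injectivity}
The following consequence is deduced as in \cite[Corollary 3.9]{B}.

\begin{coro}
Suppose that $L'=L$ is compact and that $i$ is an embedding. Then $i(f')$ is an embedding for $f'$ close to $f$ in each of these cases:
\begin{itemize}
\item[(a)] $f^*$ is forward plaque-expansive;
\item[(b)] $f^*$ is bijective and plaque-expansive, and $Tf$ is invertible along $i(L)$.
\end{itemize}
\end{coro}

\begin{proof}
Put $i'=i(f')$ and $g=f'^*$. If $i'(x)=i'(x')$, then $i'(g^nx)=i'(g^nx')$ for $n\ge0$. In case (b) this holds for all $n\in\mathbb Z$, because $g$ is bijective and $f'$ is injective on a fixed neighborhood of $i(L)$. The two $g$-orbits are pseudo-orbits, and they stay close since $i'$ is close to the embedding $i$. So $x$ and $x'$ lie in a small plaque, on which $i'$ is injective.
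\end{proof}

\begin{rema}
The condition on $Tf$ in (b) is absent from \cite[Theorem 0.2]{B}, but it cannot simply be dropped. Let $f(s,u)$ equal $(s^3/10,10u)$ on $[-1,1]\times[-0.1,0.1]$ and $(1/2+s/10,10u-5)$ on $[-1,1]\times[0.4,0.6]$. The maximal invariant set of these rectangles is a hyperbolic Cantor set, on which $f$ is an expansive homeomorphism. Obtain $f'$ by replacing $s^3$ with a $C^1$-close function vanishing near $0$. Then $i(f')$ fixes the origin, and the $f'$-orbit of $i(f')(1/2,0)$ converges to the origin, hence reaches it. The $f$-orbit of $(1/2,0)$ never does, so $i(f')$ is not injective.
\end{rema}

\section{Proof of the main theorem}

\subsection{The setting}
We choose, inside $D$, a compact neighborhood $K_0$ of $\overline{L'}$, a compactly supported $C^r$ function $\rho$ with values in $[0,1]$ and equal to $1$ near $K_0$, a compact neighborhood $K$ of $\supp\rho$, and an open set $U\supset K$ with compact closure.

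Let $C_x=T_xf^*$. If $E^s\ne0$, then $C_x$ is invertible by Definition \ref{NH}. Fix $\eta>0$ and $\lambda$ with $\lambda_1:=(1+\eta)^r\lambda_0<\lambda<1$, and put
\[
\alpha(x)=(1+\eta)\max(1,\|C_x^{-1}\|),\qquad \beta(x)=(1+\eta)\max(1,\|C_x\|),
\]
with $\alpha=1$ if $E^s=0$.

Given subbundles $N^s,N^u$ close to $E^s,E^u$ and a constant $R>0$, we endow $N=N^s\oplus N^u$ with the norm $|w|=\max(\|w^s\|,R\|w^u\|)$. Let $A_x:N_x\to N_{f^*(x)}$ be $Tf$ followed by the projection along $T\cL$.

\begin{lemm}\label{linear}
One can choose $R$ and $C^r$ bundles $N^s,N^u$ such that, for all $x\in\overline U$ and $w\in N_x\setminus\{0\}$, the vector $w'=A_xw$ satisfies
\begin{equation}\label{H}
\max\big(|w^u|,\ \alpha(x)^r|w'^s|\big)<\lambda\max\big(|w^s|,\ \beta(x)^{-r}|w'^u|\big).
\end{equation}
\end{lemm}

\begin{proof}
First take $N^s=E^s$ and $N^u=E^u$, and let $\mu$ be the maximum on the right. Since $E^s$ is invariant, $w'^u=p_uTf(w^u)$. Hence $|w^u|\le\lambda_1\mu$, and in particular $\mu>0$. Moreover
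\[
\alpha^r|w'^s|\le\lambda_1|w^s|+c_0|w^u|/R\le(\lambda_1+c_0/R)\mu,
\]
with $c_0$ independent of $R$ and $x$. This gives \eqref{H} for large $R$. It is a strict inequality on the compact set $\{x\in\overline U,\ |w|=1\}$, so it survives a small change of the bundles.
\end{proof}

Let $\pi:N\to L$ be the projection, and identify $L$ with the zero section. The space $N$ is laminated by the preimages of the leaves, and $I(v)=\exp_{i(\pi v)}(v)$ is a $C^r$-morphism from $N$ to $M$ which extends $i$. Along $L$ its differential is the identity of $T\cL\oplus N$. So $I$ is a diffeomorphism on leafwise balls of a uniform radius, centered on any given compact part of $L$.

Therefore, for $f'$ close to $f$ and $z$ in a fixed neighborhood of $\overline U$ in $N$, there is a unique point $F(z)$ leafwise close to $f^*(\pi z)$ such that
\[
I(F(z))=f'(I(z)).
\]
The $C^r$-morphism $F=F_{f'}$ depends continuously on $f'$. The map $F_f$ equals $f^*$ on the zero section, where its normal derivative is $A$. For a section $b$ of $N$, let
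\[
H_b(z)=F(z)-b(\pi F(z))\in N_{\pi F(z)}
\]
be the height of $F(z)$ above the graph of $b$. Thus $H_b\circ a=0$ means that $F$ sends the graph of $a$ into the graph of $b$.

\subsection{The algorithm}
Let $K'$ be a compact neighborhood of $K\cup f^*(K)$. Let $\Gamma$ be the Banach space of $C^r$ sections of $N$ supported in $K'$, with the norm $\|\cdot\|_r$.

If $E^s=0$, put $U'=L$, and ignore all statements about stable components below. Otherwise put
\[
U'=f^*(U),\qquad Q=f^*(\supp\rho),\qquad \rho'=\rho\circ(f^*)^{-1}\ \text{ on }U'.
\]
In this case $f^*$ is injective on the compact set $\overline U$ and is a local diffeomorphism on the leaves. So $U'$ is a lamination isomorphic to $U$, and it meets each leaf in an open set.

\begin{lemm}\label{algo}
For $(f',\sigma)$ close to $(f,0)$ in $End^r(M)\times\Gamma$, there are $C^r$ sections $a$ over $U$ and $b$ over $U'$ such that
\[
a^s=\sigma^s,\qquad b^u=\sigma^u,\qquad H_b\circ a=0\ \text{ near }K.
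\]
They depend continuously on $(f',\sigma)$ for the norm $\|\cdot\|_r$ and vanish at $(f,0)$.

Put $g=\pi\circ F\circ a$. If $E^s\ne0$, then $g(K)$ contains a fixed neighborhood of $Q$ in $U'$, and $g_{|K}$ has a left inverse $h:U'\to D$ with uniformly bounded differential.
\end{lemm}

\begin{proof}
For $x$ near $\overline U$, consider the equation $H_\sigma(\sigma^s(x)+v)^u=0$ in the unknown $v\in N^u_x$. At $(f,0)$ it has the solution $v=0$. There its derivative is $v\mapsto(A_xv)^u$, which is injective by \eqref{H}, hence invertible. The implicit function theorem gives a solution $v(x)$, and we set $a=\sigma^s+v$. If $E^s=0$, take $b=\sigma$.

If $E^s\neq0$, then $g$ is $C^r$-close to $f^*$ and $Tf^*$ is invertible. So for $x\in\overline U$ the equation $g(\theta(x))=f^*(x)$ has a unique solution $\theta(x)$ leafwise close to $x$, and $\theta$ is $C^r$-close to the identity. Put $h=\theta\circ(f^*)^{-1}$ and $b=F\circ a\circ h$ on $U'$. Then $g\circ h$ is the identity, so $b$ is a section, and $b^u=\sigma^u$ by the equation for $v$. By uniqueness, $h\circ g$ is the identity near $K$, so $H_b\circ a=0$ there. Finally $\theta$ sends a fixed neighborhood of $\supp\rho$ into $K$, which gives the statement on $g(K)$.
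\end{proof}

The graph transform is
\[
S_{f'}(\sigma)=\rho\,a^u+\rho'\,b^s,
\]
where both terms are extended by zero. It takes values in $\Gamma$ if $U'$ is open in $L$, for instance if $f^*$ is a homeomorphism. We assume this until Section \ref{nonopen}; it serves only for this extension. The map $S$ is continuous in $(f',\sigma)$, and $S_f(0)=0$.

\subsection{The $C^0$-contraction}

\begin{lemm}\label{height}
The following holds for $\delta>0$ small and $f'$ close to $f$. Let $x\in K$, let $z,\tilde z\in N_x$ have norm at most $\delta$, and let $b$ be a section over $U'$ with $\|b\|_1\le\delta$ and $H_b(z)=0$. Then $w=\tilde z-z$ and $w'=H_b(\tilde z)$ satisfy
\begin{equation}\label{basic}
\max(|w^u|,|w'^s|)\le\lambda\max(|w^s|,|w'^u|).
\end{equation}
\end{lemm}

\begin{proof}
Cover $K$ by finitely many compact sets, each sent by $f^*$ into a chart over which $N^s$ and $N^u$ are trivialized. Write $F=(F^c,F^v)$, where $F^c=\pi F$ and $F^v$ is the fiber coordinate. The derivative of $H_b=F^v-b\circ F^c$ along the fiber $N_x$ is
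\[
\partial_vH_b=\partial_vF^v-Db\cdot\partial_vF^c .
\]
As $f'\to f$ and $\delta\to0$, it tends to $A_x$ and $F^c$ tends to $f^*(x)$, uniformly in $x\in K$. Inequality \eqref{H} is open, so it still holds when $A_x$ is replaced by such a derivative, or by an average of them. Now
\[
w'=H_b(\tilde z)-H_b(z)=\Big(\int_0^1\partial_vH_b(z+tw)\,dt\Big)w,
\]
and \eqref{H} implies \eqref{basic} because $\alpha,\beta\ge1$.
\end{proof}

Call a jet \emph{small} if its parts of order at most $1$ have norm at most $\delta$. After decreasing $\delta$, and for $f'$ close to $f$, every section $a$ with a small jet at $x\in K$ gives a map $g=\pi\circ F\circ a$ with
\begin{equation}\label{base}
\|T_xg\|\le\beta(x),\qquad\text{and}\qquad\|(T_xg)^{-1}\|\le\alpha(x)\ \text{ if }E^s\ne0.
\end{equation}

We now fix a neighborhood $V_f$ of $f$ and a closed ball $B\subset\Gamma$ centered at $0$. We take them so small that on $V_f\times B$ all of the above applies, the norms $\|\sigma\|_r$, $\|a\|_r$, $\|b\|_r$ are at most $\delta$, and $\rho'=1$ on $g(K_0)$. In particular $S$ is bounded on $V_f\times B$.

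Let $\sigma,\tilde\sigma\in B$ and $x\in K$, and apply Lemma \ref{height} with $z=a(x)$ and $\tilde z=\tilde a(x)$. Then $w=(\tilde a-a)(x)$ and $w'=(\tilde b-b)(\tilde g(x))$, so $|w^s|$ and $|w'^u|$ are at most $\|\tilde\sigma-\sigma\|_0$. As $\tilde g(K)\supset Q$, we obtain
\begin{equation}\label{C0}
\|S_{f'}(\tilde\sigma)-S_{f'}(\sigma)\|_0\le\max\Big(\sup_K|\tilde a^u-a^u|,\ \sup_Q|\tilde b^s-b^s|\Big)\le\lambda\|\tilde\sigma-\sigma\|_0 .
\end{equation}

\subsection{The jet spaces}
Let $1\le k\le r$. A \emph{$k$-transition} of $f'$ at $x\in K$ is a pair of small $k$-jets of sections, $a$ at $x$ and $b$ at $\pi F(a(x))$, such that the $k$-jet of $H_b\circ a$ at $x$ is zero. By the chain rule, this is a closed condition on $(f',x,a,b)$. We call $a^s,b^u$ the \emph{inputs} and $a^u,b^s$ the \emph{outputs}.

\begin{lemm}\label{jets}
Let $(a,b)$ and $(\tilde a,\tilde b)$ be $k$-transitions of $f'\in V_f$ at $x$ which agree to order $k-1$. Then the polynomials $P=\tilde a-a$ and $P'=\tilde b-b$ satisfy
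\[
\max(|P^u|,|P'^s|)\le\lambda\max(|P^s|,|P'^u|).
\]
\end{lemm}

\begin{proof}
Represent the jets by germs, in coordinates on the plaques centered at $x$ and at $\pi F(a(x))$. Put $\tilde g=\pi\circ F\circ\tilde a$, $C=T_x\tilde g$ and $A=\partial_vH_b(a(x))$. Modulo $o(\|y\|^k)$, both $H_b(a(y))$ and $H_{\tilde b}(\tilde a(y))$ vanish, and so
\[
A\,P(y)\equiv H_b(\tilde a(y))-H_b(a(y))\equiv(\tilde b-b)(\tilde g(y))\equiv P'(Cy).
\]
Thus $A\,P(y)=P'(Cy)$. We saw in the proof of Lemma \ref{height} that $A$ satisfies \eqref{H}.

Let $\mu=\max(|P^s|,|P'^u|)$ and $\|y\|\le1$. Then $|P^s(y)|\le\mu$, and $|P'^u(Cy)|\le\beta^r\mu$ by \eqref{base}. So \eqref{H} gives
\[
|P^u(y)|\le\lambda\mu\qquad\text{and}\qquad|P'^s(Cy)|\le\alpha^{-r}\lambda\mu.
\]
If $E^s\ne0$, the vectors $Cy$ cover the ball of radius $1/\alpha$, and hence $|P'^s|\le\alpha^{k-r}\lambda\mu\le\lambda\mu$.
\end{proof}

Let $(\sigma_m)$ be a sequence of sections, bounded for $\|\cdot\|_r$. A \emph{cluster $k$-jet} at $x$ is a limit of $j^k\sigma_m(x_m)$ along a subsequence with $x_m\to x$. The \emph{oscillation} of order $k$ at $x$ is the supremum of $|P|$ over the differences $P$ of two cluster $k$-jets at $x$. It is $+\infty$ if two of them differ at a lower order. We write $\osc_k(\sigma_m)$ for its supremum over $x$. Two facts will be used.

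\begin{itemize}
\item[(O1)] Multiplying by a $C^r$ function $\rho$ with values in $[0,1]$ does not increase the oscillation at any point, and makes it zero outside $\supp\rho$. Indeed $P$ becomes $\rho(x)P$.
\item[(O2)] If a bounded sequence in $\Gamma$ converges for $\|\cdot\|_{k-1}$, then $\osc_k$ is finite. If $\osc_k=0$, it converges for $\|\cdot\|_k$. Indeed, if it were not a Cauchy sequence, compactness would give two distinct cluster $k$-jets at one point.
\end{itemize}

\begin{prop}\label{upgrade}
Let $f_m\to f'$ in $V_f$. Let $(\sigma_m)$ be a sequence such that $\sigma_m=S_{f_m}(\tau_m)$, where $\tau_m\in B$ is equal to $\sigma_{m-1}$ or to $\sigma_m$. If $(\sigma_m)$ converges uniformly, then it converges in $\Gamma$.
\end{prop}

\begin{proof}
Let $a_m,b_m,g_m,h_m$ be attached to $(f_m,\tau_m)$ by Lemma \ref{algo}. The sequences $(a_m)$, $(b_m)$ and $(\sigma_m)$ are bounded for $\|\cdot\|_r$.

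The section $a(f',\sigma)$ is continuous in $f'$. By \eqref{C0} it is $1$-Lipschitz in $\sigma$ for the uniform norm on $K$. Hence
\[
\limsup_m\,\sup_K|a_m-a(f',\tau_l)|\le\limsup_m\|\tau_m-\tau_l\|_0,
\]
which tends to $0$ as $l\to\infty$. So $a_m$ converges uniformly on $K$, and so do $b_m\circ g_m=F_{f_m}\circ a_m$ and $g_m$. If $E^s\neq0$, the limit $g$ of $g_m$ is injective on $K$, because the left inverses $h_m$ have uniformly bounded differentials.

Assume by induction that $(\sigma_m)$ converges for $\|\cdot\|_{k-1}$, with $1\le k\le r$. Then $\omega=\osc_k(\sigma_m)$ is finite. For $x\in K$, let $\Lambda_x$ be the set of limits of
\[
\big(j^ka_m(x_m),\ j^kb_m(g_m(x_m))\big)
\]
along subsequences with $x_m\in K$ and $x_m\to x$. Its elements are $k$-transitions of $f'$, and they all have the same $0$-jets. Their inputs are components of cluster jets of $(\tau_m)$, hence of $(\sigma_m)$, at $x$ and $g(x)$. So the inputs of two elements agree to order $k-1$ and differ by at most $\omega$ at order $k$. Apply Lemma \ref{jets} successively at the orders $1,\dots,k$. It shows that their outputs agree to order $k-1$ and differ by at most $\lambda\omega$ at order $k$.

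After extracting a subsequence, every cluster jet of $(a_m)$ at $x\in\supp\rho$ comes from $\Lambda_x$. Since $g_m(K)$ contains a fixed neighborhood of $Q$, every cluster jet of $(b_m)$ at $x'\in Q$ comes from $\Lambda_x$, where $x$ is the only point of $K$ with $g(x)=x'$. So the oscillations of $(a_m^u)$ on $\supp\rho$ and of $(b_m^s)$ on $Q$ are at most $\lambda\omega$.

As $\sigma_m=\rho a_m^u+\rho'b_m^s$, (O1) gives $\omega\le\lambda\omega$. Thus $\omega=0$, and (O2) completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

\emph{The iterates stay small.} Put $\sigma_0=0$, and $\sigma_{n+1}=S_{f'}(\sigma_n)$ as long as $\sigma_n\in B$. By \eqref{C0}, all these sections satisfy
\[
\|\sigma_n\|_0\le\frac{\|S_{f'}(0)\|_0}{1-\lambda},
\]
and the right side tends to $0$ as $f'\to f$.

Let $\kappa>0$ be at most the radius of $B$. We claim that $\|\sigma_n\|_r\le\kappa$ for all $n$ when $f'$ is close enough to $f$. Otherwise there are maps $f^{(l)}\to f$ whose iterates violate this bound. Stop each of these orbits at its first violation, and write the resulting finite lists one after another. Each term is either the transform of the preceding one, which lies in $B$, or is $0=S_f(0)$. The sequence tends to $0$ uniformly, so it tends to $0$ in $\Gamma$ by Proposition \ref{upgrade}. This is absurd, since infinitely many terms have norm greater than $\kappa$.

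\medskip
\emph{The fixed point.} Shrink $V_f$ so that all the iterates are in $B$. They converge uniformly by \eqref{C0}, hence in $\Gamma$ by Proposition \ref{upgrade}. Their limit $\sigma\in B$ is a fixed point of $S_{f'}$. By the claim, $\|\sigma\|_r\to0$ as $f'\to f$.

\medskip
\emph{Conclusions 1 and 2.} Since $\rho=1$ on $K_0$ and $\rho'=1$ on $g(K_0)$, the equation $S_{f'}(\sigma)=\sigma$ gives $a=\sigma$ on $K_0$ and $b=\sigma$ on $g(K_0)$. Therefore
\[
F\circ\sigma=\sigma\circ g\quad\text{on }K_0 .
\]
Put $i(f')=I\circ\sigma$ and $f'^*=g_{|L'}$. Applying $I$ gives conclusion 1. The map $i(f')$ equals $i$ outside $K'$ and tends to $i$ in the $C^r$-topology, so it is an immersion for $f'$ close to $f$. The morphism $g=\pi\circ F\circ\sigma$ is equivalent to $f^*$ and tends to it. This is conclusion 2.

\medskip
\emph{Conclusion 3.} For small $\epsilon$ we can write $y_n=I(z_n)$, with $z_n\in N$ at leafwise distance $O(\epsilon)$ from $x_n$. In particular $\pi z_n\in K_0$ and $|z_n|\le\delta$. If $\epsilon$ and $V_f$ are small, then $F(z_n)$ and $z_{n+1}$ are both leafwise close to $x_{n+1}$. Since $I$ sends both to $y_{n+1}$, they are equal.

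Put $w_n=z_n-\sigma(\pi z_n)$, so that $w_{n+1}=H_\sigma(z_n)$. Lemma \ref{height}, with $b=\sigma$, $z=\sigma(\pi z_n)$ and $\tilde z=z_n$, gives
\[
\max(|w_n^u|,|w_{n+1}^s|)\le\lambda\max(|w_n^s|,|w_{n+1}^u|).
\]
For each of the three index sets, every nonzero component of every $w_n$ occurs on the left side of one of these inequalities. Hence $\sup_n|w_n|\le\lambda\sup_n|w_n|$, and all the $w_n$ vanish. Thus $y_0=i(f')(\pi z_0)$.

\subsection{Pullbacks which are not open}\label{nonopen}
When $L$ is not compact, even a bijective pullback may fail to be open. It remains to treat the case where $E^s\ne0$ and $U'$ is not open in $L$.

Only the extension by zero has to be changed. We construct a linear extension operator $\mathcal E$, from the $C^r$ sections of $N^s$ over $U'$ supported in $Q$, to $\Gamma$. It will be bounded for $\|\cdot\|_r$, and will multiply $\|\cdot\|_0$ and each $\osc_k$ by at most $\lambda^{-1/2}$. With
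\[
S_{f'}(\sigma)=\rho a^u+\mathcal E(\rho'b^s),
\]
the proof above then applies, the contraction factor of $S$ for $\|\cdot\|_0$ and for $\osc_k$ being $\sqrt\lambda$.

The map $f^*:U\to U'$ is a homeomorphism and a local diffeomorphism on the leaves. So each point of $Q$ has a chart $V\times T\subset K'$ in which $U'$ is $V\times T_0$, with $T_0$ closed in $T$. Take it relatively compact in a larger chart over which $N^s$ is trivial, and so small that the norms of $N^s$ and $T\cL$ are almost constant on it.

We use Dugundji's formula \cite{Du}. Let $(\chi_j)$ be a locally finite partition of unity on $T\setminus T_0$, with $\chi_j$ supported in a ball of center $p_j$ and radius $d(p_j,T_0)/2$. Choose $t_j\in T_0$ with $d(p_j,t_j)\le2d(p_j,T_0)$. Then $d(t,t_j)\le5d(t,T_0)$ whenever $\chi_j(t)\ne0$. Extend a section $\tau$ from $V\times T_0$ by
\[
\tau(y,t)=\sum_j\chi_j(t)\,\tau(y,t_j)\qquad(t\notin T_0).
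\]
This formula commutes with $\partial_y$. It preserves continuity, because the points $t_j$ involved tend to $t_0$ when $t\to t_0\in T_0$.

In these coordinates the extension does not increase the supremum of any derivative, nor the oscillation of a sequence. Indeed, at $(y,t)$ with $t\notin T_0$, the cluster jets have the form $\sum_j\chi_j(t)\xi_j$, where $\xi_j$ is a cluster jet of the original sequence at $(y,t_j)$. For $t\in T_0$, they lie in the convex hull of the original cluster jets at $(y,t)$.

Finally, glue finitely many such extensions using nonnegative $C^r$ functions, compactly supported in the charts, whose sum is at most $1$ and equals $1$ on $Q$. The result $\mathcal E$ is an extension operator, bounded for $\|\cdot\|_r$. As in (O1), it multiplies $\|\cdot\|_0$ and $\osc_k$ by a factor which is as close to $1$ as we wish when the charts are small. This completes the proof of Theorem \ref{Main}.\qed

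\end{document}
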